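\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Global stability of spatial equilibrium]
{The global stability of spatial equilibrium in gravity economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when migration leads to equilibrium in the Allen--Arkolakis model
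with any finite number of locations. (i) If congestion is at least as strong
as agglomeration, replicator migration converges globally for arbitrary trade
costs, under both myopia and perfect foresight. (ii) If agglomeration
dominates, but not enough to empty a location, and trade costs are symmetric,
every payoff-monotone path still converges. The stable equilibria are the
local maximizers of an explicit potential. (iii) In this second range of
parameters, an arbitrarily small asymmetry in trade costs can produce a stable
migration cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spatial equilibrium is a distribution of population at which markets clear
and no worker gains by moving. Since \citet{krugman1991} and \citet{fkv1999},
economic geography has justified this concept by an adjustment process. Wages
and prices clear markets for the current population, and workers drift towards
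the places that offer higher welfare. The same process is used to discard
unstable equilibria when there are several.

The quantitative literature has taken spatial equilibrium to economies with
many heterogeneous locations linked by gravity trade
\citep{aa2014,redding2016,rrh2017}. Existence and uniqueness are well
understood for its benchmark model, that of \citet{aa2014}; see also
\citet{aat2020}. Much less is known about adjustment. \citet{aa2014} call an
equilibrium point-wise locally stable if adding workers to one location lowers
welfare there, which says nothing about simultaneous movements in many
locations. Dynamic stability has been studied locally on stylized geographies
\citep{amot}. Global results are available for other models, with two regions
\citep{baldwin2001} or with payoffs that form a potential game
\citep{oyama2009}. To our knowledge, the basic question has remained open, even
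where the equilibrium is unique: \emph{on a general geography, does migration
converge to a spatial equilibrium?} Every counterfactual that compares two
equilibria presumes that it does.

This paper answers the question. Let $\alpha>-1$ and $\beta$ be the
elasticities of productivity and amenities with respect to local population,
and let $\sigma>1$ be the elasticity of substitution.

If $\alpha+\beta\le0$, the replicator dynamics converge exponentially to the
unique equilibrium from every interior initial distribution, for all trade
costs (Theorem~\ref{th:myopic}). So do all perfect-foresight paths, at every
discount rate (Theorem~\ref{th:foresight}). Both results allow for many sectors
and input--output linkages.

If $0<\alpha+\beta<(1+\alpha)/\sigma$, there may be many equilibria. With
symmetric, or merely quasi-symmetric, trade costs, the model has an explicit
potential (Theorem~\ref{th:potential}). Every path of every payoff-monotone
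migration rule then converges to a single equilibrium. A stable equilibrium
exists, and the set of stable equilibria does not depend on the rule
(Theorem~\ref{th:symmetric}). The restriction on trade costs cannot be dropped:
for all parameters in this range, there is a nearly symmetric economy with five
locations and an attracting cycle (Theorem~\ref{th:cycle}).

The obstacle to a global analysis is that welfare in each location depends on
the entire population distribution through wages that have no closed form. We
avoid solving for them. For the first result we compare two short-run
equilibria by two index-number inequalities. For the second we show that each
location's income share is determined, up to a common factor, by its own
population and its own welfare. Related work is discussed next to the results
it concerns.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:convergence}
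states the convergence theorems, Section~\ref{sec:cycles} presents the cycles,
and Section~\ref{sec:conclusions} concludes. Appendix~\ref{app:proofs} contains
the proofs and Appendix~\ref{app:sectors} the multi-sector extension.

\section{The model}\label{sec:model}

We first determine prices and welfare for a given population
(Section~\ref{sec:short}), and then let the population move
(Section~\ref{sec:dynamics}).

\subsection{The short-run equilibrium}\label{sec:short}

There are $N\ge2$ locations and a unit mass of workers, distributed according to
\[
L\in\Delta:=\Big\{L\in\R^N: L_i>0,\ \sum_iL_i=1\Big\}.
\]
A worker in location $i$ supplies $A_iL_i^\alpha$ efficiency units of labour and
enjoys the amenity $B_iL_i^\beta$. Throughout, $A_i,B_i>0$, $\alpha>-1$ and
$\beta\in\R$, and we put $\gamma:=\alpha+\beta$. Let $p_i$ be the price of an
efficiency unit in $i$, and let $P_i(p)$ be the consumer price index there.
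Effective labour supply and welfare are
\begin{equation}\label{eq:welfare}
Q_i=A_iL_i^{1+\alpha},\qquad
W_i=A_iB_iL_i^{\gamma}\rho_i,\qquad\text{where }\rho_i:=\frac{p_i}{P_i(p)}.
\end{equation}

In the \emph{gravity model} of \citet{aa2014}, each location turns efficiency
units one for one into its own variety, and consumers have CES preferences with
elasticity $\sigma>1$. With $\theta:=\sigma-1$,
\begin{equation}\label{eq:gravity}
P_i(p)=\Big(\sum_jK_{ij}\,p_j^{-\theta}\Big)^{-1/\theta},
\qquad K_{ij}=\tau_{ij}^{-\theta}>0,
\end{equation}
where $\tau_{ij}$ is the iceberg cost of delivering variety $j$ to location $i$.
A \emph{geography} is a choice of $N$, $A$, $B$ and $K$. Several of our results
use only the following properties of \eqref{eq:gravity}.

\begin{assumption}\label{ass:S}
Each $P_i$ is positive, smooth and homogeneous of degree one on $(0,\infty)^N$.
The shares $S_{ij}(p):=\partial\log P_i/\partial\log p_j$ are strictly positive,
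and $\log P_i$ is a concave function of $\log p$.
\end{assumption}

The last condition says that the labour services of different locations are at
least as substitutable as under Cobb--Douglas demand. It holds for
\eqref{eq:gravity} because the log-sum-exp function is convex. Writing a trade
model in terms of the demand for factor services follows \citet{acd2017}.

By Shephard's lemma, $S_{ij}$ is the share of the spending of location $i$ that
is paid to labour in $j$. A \emph{short-run equilibrium} for $Q$ is a positive
price vector such that
\begin{equation}\label{eq:clearing}
p_jQ_j=\sum_ip_iQ_i\,S_{ij}(p)\qquad\text{for all }j.
\end{equation}
Equivalently, the income shares $s_i:=p_iQ_i/\sum_jp_jQ_j$ satisfy $sS=s$.

\begin{proposition}[The short-run equilibrium]\label{pr:short}
Under Assumption~\ref{ass:S}, every $Q\in(0,\infty)^N$ has a short-run
equilibrium, unique up to scale. The resulting welfare $W(L)$ is smooth and
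homogeneous of degree $\gamma$ on $(0,\infty)^N$. In the gravity model,
relative prices and welfare are real analytic in $L$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:comparison}.\end{proof}

For the gravity model, existence and uniqueness are known \citep{aat2020}. A
\emph{spatial equilibrium} is an $L\in\Delta$ with $W_1(L)=\dots=W_N(L)$.

\subsection{The dynamics of migration}\label{sec:dynamics}

Flow utility is
\[
u(W)=\frac{W^\eps-1}{\eps},\qquad\eps\in[0,1],
\]
with $u=\log$ when $\eps=0$. The parameter $\chi>0$ measures migration
frictions. Myopic migration follows the \emph{replicator dynamics}
\begin{equation}\label{eq:replicator}
\dot L_i=\frac1\chi L_i\Big(u(W_i(L))-\sum_jL_j\,u(W_j(L))\Big).
\end{equation}
For $\eps=1$ this is the rule of \citet{fkv1999}.\footnote{The model of
\citet{helpman1998}, with land rents paid to local residents and a share
$\eps$ of spending on traded goods, corresponds to $\alpha=1/\theta$ and
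$\beta=-(1-\eps)/\eps$, with real income $W^\eps$. In that model $\gamma\le0$
reads $\sigma(1-\eps)\ge1$.}

Forward-looking workers compare present values. Given $r>0$, a
\emph{perfect-foresight path} is a $C^1$ map $L\colon[0,\infty)\to\Delta$ such
that
\begin{equation}\label{eq:foresight}
\dot L_i=\frac1\chi L_i\Big(v_i-\sum_jL_jv_j\Big),\qquad
v_i(t)=\int_t^\infty e^{-r(t'-t)}u\big(W_i(L(t'))\big)\,dt',
\end{equation}
with absolutely convergent integrals. This is the many-location form of the
law of motion in \citet{baldwin2001}. We do not assume that the path stays away
from the boundary of $\Delta$.

Finally, in the spirit of \citet{sz1992}, a \emph{monotone rule} is a system
$\dot L_i=L_ig_i(L)$, with $g$ locally Lipschitz on $\Delta$ and
$\sum_iL_ig_i=0$, whose rest points are exactly the spatial equilibria and
which satisfies
\begin{equation}\label{eq:monotone}
(W_i-W_j)(g_i-g_j)\ge0\qquad\text{for all }i,j.
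\end{equation}
Thus better places grow at least as fast. The class contains
\eqref{eq:replicator} for any smooth, strictly increasing $u$. The logit
dynamics $\dot L_i=W_i^\eta/\sum_jW_j^\eta-L_i$, with $\eta>0$, are a monotone
rule for the economy in which $\beta$ is replaced by $\beta-1/\eta$.

In all these processes markets clear at every instant. They differ in this
respect from the fixed-point iterations used to compute equilibria
\citep{aal2024}. They also differ from dynamic models with bilateral migration
costs, such as \citet{klr2023}, whose steady states need not equalize welfare.

\section{Convergence to spatial equilibrium}\label{sec:convergence}

Section~\ref{sec:congestion} restricts the spillovers and leaves the geography
free. Section~\ref{sec:agglomeration} restricts trade costs and allows multiple
equilibria.

\subsection{When congestion dominates}\label{sec:congestion}

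Let $\gamma\le0$. Given $L^*\in\Delta$ with short-run income shares $s^*$, define
\begin{equation}\label{eq:H}
H(L):=\frac1a\log\sum_is_i^*\Big(\frac{L_i}{L_i^*}\Big)^{a}
-\sum_is_i^*\log\frac{L_i}{L_i^*},\qquad a:=1+\alpha-\eps\gamma>0.
\end{equation}
This is the log ratio of a power mean to a geometric mean. On $\Delta$ it is
nonnegative and vanishes only at $L^*$.

\begin{theorem}[Global stability under myopic migration]\label{th:myopic}
Let Assumption~\ref{ass:S} hold and let $\alpha+\beta\le0$. There is a unique
spatial equilibrium $L^*$. For every $L(0)\in\Delta$, the solution of
\eqref{eq:replicator} exists for all $t\ge0$, $H(L(t))$ is nonincreasing, and
\begin{equation}\label{eq:exp}
|L(t)-L^*|\le Ce^{-ct}
\end{equation}
for some $C,c>0$ depending on the economy and on $L(0)$. With logarithmic
utility, moreover,
\[
H(L(t))\le e^{(\alpha+\beta)t/\chi}H(L(0)).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:congestion}.\end{proof}

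For the gravity model, uniqueness in this range is known \citep{aa2014,aat2020}.
The theorem shows that the same condition gives global stability. The exponent
in the last bound depends neither on the number of locations nor on trade costs.

The function $H$ is a relative of the Kullback--Leibler divergence used for
evolutionarily stable states \citep{hs1998}, to which it reduces when $a=1$ and
$s^*=L^*$. Here the weights are shares of income rather than of population, and
the exponent is matched to the spillovers. Since $H$ is convex in $\log L$, it
also controls forward-looking migration.

\begin{theorem}[Global stability under perfect foresight]\label{th:foresight}
Under the hypotheses of Theorem~\ref{th:myopic}, for every $r>0$ and every
$L(0)\in\Delta$ there is a perfect-foresight path. Along every such path,
$H(L(t))$ is nonincreasing and \eqref{eq:exp} holds. With logarithmic utility,
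\[
H(L(t))\le e^{\lambda t}H(L(0)),\qquad
\lambda=\frac{r-\sqrt{r^2-4(\alpha+\beta)/\chi}}{2}.
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:congestion}.\end{proof}

In this range, therefore, neither history nor expectations affect the long-run
distribution of population.

\subsection{When agglomeration may dominate}\label{sec:agglomeration}

We now specialize to the gravity model. As in \citet{aa2014}, put
\[
\gamma_1:=1+\alpha-\sigma\gamma,\qquad\gamma_2:=1+\alpha+\theta\gamma.
\]
We assume $\gamma_1>0$. This \emph{no-black-hole condition} ensures that a
nearly empty location is more attractive than a populous one. It is automatic
when $\gamma\le0$.

Trade costs are \emph{quasi-symmetric} if there are $d_i>0$ with
\begin{equation}\label{eq:qs}
d_iK_{ij}=d_jK_{ji}\qquad\text{for all }i,j.
\end{equation}
Equivalently, $\tau_{ij}$ is the product of an origin term, a destination term
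and a symmetric term \citep{aat2020}. Define
\[
n:=\frac{\theta}{2\theta+1},\qquad
z_i(L):=\Big(\frac{d_i^{1/\theta}A_i}{B_i}\,L_i^{2+\alpha-\beta}\Big)^{n}.
\]
The exponent $2+\alpha-\beta=2(1+\alpha)-\gamma$ is positive because
$\gamma_1>0$.

\begin{theorem}[The potential]\label{th:potential}
In the gravity model with quasi-symmetric trade costs and $\gamma_1>0$, the
function
\begin{equation}\label{eq:Phi}
\Phi(L):=\frac{\log\sum_iz_iW_i^n}{2n(1+\alpha)}
-\frac{\log\sum_iz_i}{n(2+\alpha-\beta)}
\end{equation}
is real analytic and homogeneous of degree zero on $(0,\infty)^N$, and
\begin{equation}\label{eq:gradPhi}
\frac{\partial\Phi}{\partial\log L_i}
=\frac{z_iW_i^n}{\sum_jz_jW_j^n}-\frac{z_i}{\sum_jz_j}.
\end{equation}
In particular, its critical points in $\Delta$ are the spatial equilibria.
\end{theorem}
\begin{proof}See Appendix~\ref{app:potential}.\end{proof}

The proof starts from the observation of \citet{aa2014} that symmetry makes
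inward and outward market access proportional. The first term of
\eqref{eq:Phi} is then a multiple of the logarithm of total income, deflated by
a quadratic mean price index in the sense of \citet{diewert1976}. The logarithm
of a real aggregate is used as a potential for myopic factor reallocation by
\citet{ffr2025}, in an economy where all consumers face the same prices. Here
workers respond to local price indices and amenities, and the second term of
\eqref{eq:Phi} corrects for this.

By \eqref{eq:gradPhi}, the rate of change of $\Phi$ is a positive multiple of
the $z$-weighted covariance between $W_i^n$ and population growth. Hence $\Phi$
increases under every monotone rule.

\begin{theorem}[Convergence and equilibrium selection]\label{th:symmetric}
Under the hypotheses of Theorem~\ref{th:potential}, the following hold for every
monotone rule.
\begin{enumerate}
\item[(i)] Every solution starting in $\Delta$ exists for all $t\ge0$, has finite
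length, and converges to a single spatial equilibrium. Unless the solution is
constant, $\Phi$ is strictly increasing along it.
\item[(ii)] A spatial equilibrium is Lyapunov stable if and only if it is a local
maximizer of $\Phi$ on $\Delta$. It is asymptotically stable if and only if it is
a strict local maximizer.
\item[(iii)] $\Phi$ attains its maximum on $\Delta$, so a Lyapunov stable
spatial equilibrium exists.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:potential}.\end{proof}

Equilibria are not assumed to be isolated. Potentials have been used in economic
geography for a solvable variant of the core--periphery model \citep{oyama2009}
and for the Harris--Wilson retail model \citep{oak2020}. Those models are
potential games in the sense of \citet{sandholm2001}, in which payoffs are the
partial derivatives of one function. We do not need that property: the weights
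in \eqref{eq:gradPhi} vary across locations and states.

\subsection{Local stability and trade shares}

Stability can be tested with the trade shares observed at the equilibrium,
without recovering productivities, amenities or trade costs.

\begin{corollary}[A spectral test]\label{cor:spectral}
Assume the hypotheses of Theorem~\ref{th:potential} and $\alpha+\beta>0$. At a
spatial equilibrium the matrix $S$ has real eigenvalues. Let $\lambda_{(2)}$ be
the second largest. Under every monotone rule, the equilibrium is asymptotically
stable if $\lambda_{(2)}<\gamma_1/\gamma_2$ and unstable if
$\lambda_{(2)}>\gamma_1/\gamma_2$.
\end{corollary}
\begin{proof}See Appendix~\ref{app:potential}.\end{proof}

\citet{amot} obtain eigenvalue criteria of this kind for the uniform
distribution over identical regions. Corollary~\ref{cor:spectral} applies to
every equilibrium of every quasi-symmetric geography.

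\section{Asymmetric trade costs and migration cycles}\label{sec:cycles}

The remaining case combines net agglomeration with general trade costs. Place
five locations with $A_i=B_i=1$ on a circle, index them modulo $5$, and let
\begin{equation}\label{eq:ring}
K_{i,i+m}=\varphi^{|m|}e^{\nu m},\qquad m\in\{-2,-1,0,1,2\},\quad0<\varphi<1.
\end{equation}
For $\nu=0$ this is the racetrack geography of \citet{fkv1999}. For $\nu\ne0$,
shipping is cheaper in one direction. If $|\nu|<\frac15\log(1/\varphi)$, the
costs $\tau_{ij}$ are those of the cheapest route along the circle. They then
satisfy $\tau_{ii}=1$, $\tau_{ij}>1$ for $i\ne j$, and the triangle inequality.

\begin{theorem}[Stable migration cycles]\label{th:cycle}
Let $\alpha+\beta>0$ and $\gamma_1>0$, and fix $\eps\in[0,1]$ and $\chi>0$. There
is $\varphi_0\in(0,1)$ such that every neighbourhood of $(\varphi_0,0)$ contains a
pair $(\varphi,\nu)$ for which the dynamics \eqref{eq:replicator} on the geography
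\eqref{eq:ring} have a nonconstant, orbitally asymptotically stable periodic
orbit.
\end{theorem}
\begin{proof}See Appendix~\ref{app:cycles}.\end{proof}

Along this orbit a concentration of population travels around the circle for
ever, although fundamentals are constant. The orbit attracts an open set of
initial distributions. Theorems~\ref{th:myopic} and~\ref{th:cycle} together
give an exact boundary.

\begin{corollary}[Convergence on all geographies]
Fix $\sigma>1$, $\alpha>-1$ and $\beta$ with $\gamma_1>0$. In the gravity model,
all solutions of \eqref{eq:replicator} converge to a spatial equilibrium on every
geography if and only if $\alpha+\beta\le0$.
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

Under the no-black-hole condition, replicator migration reaches a spatial
equilibrium if either congestion weakly dominates or trade costs are
quasi-symmetric. When both conditions fail, it may cycle. In the first case,
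comparative statics describe where the economy goes after a shock of any size.
In the second, $\Phi$ identifies the stable equilibria and rules out some
transitions, since a path cannot end at an equilibrium whose potential is below
its initial one.

We have worked with finitely many locations, balanced trade, and spillover
elasticities common to all locations. We have not shown that perfect-foresight
paths are unique, nor studied them when $\alpha+\beta>0$. We also do not know
whether the convergence in Theorem~\ref{th:myopic} extends to all monotone rules
when trade costs are asymmetric.

\appendix

\section{Proofs}\label{app:proofs}

For $x\in\R^N$ let $\osc x:=\max_ix_i-\min_ix_i$. This is a norm on
$V:=\R^N/\R\mathbf 1$, which we identify with $\{x:\sum_ix_i=0\}$. Taking
logarithms identifies positive vectors up to scale, and in particular $\Delta$,
with $V$. Functions and products of vectors are taken coordinatewise. The
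letters $c,C$ denote positive constants that may change from line to line.

We twice use Hadamard's theorem: a proper smooth map $V\to V$ whose derivative
is everywhere invertible is a diffeomorphism \citep{gordon1972}.

\subsection{Comparing short-run equilibria}\label{app:comparison}

Let $(p,Q)$ and $(p^*,Q^*)$ both satisfy \eqref{eq:clearing}. A hat denotes a
ratio, as in $\hat p_i=p_i/p_i^*$, and $\E[f]:=\sum_is_i^*f_i$.

\begin{lemma}\label{lem:compare}
Under Assumption~\ref{ass:S},
\begin{align}
\E[\log\hat\rho]&\ge0,\label{eq:I1}\\
\E[\hat Q\hat\rho]&\le\E[\hat Q],\label{eq:I2}\\
\max_i\log\hat\rho_i&\ge\big(\min_{i,j}S_{ij}(p^*)\big)\osc\log\hat p.\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
The tangent inequality for $\log P_i$ at $\log p^*$ gives
\[
\log\hat\rho_i\ge\sum_jS_{ij}(p^*)\,(\log\hat p_i-\log\hat p_j).
\]
Averaging with $s^*=s^*S(p^*)$ proves \eqref{eq:I1}. Choosing $i$ to maximize
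$\hat p_i$ proves \eqref{eq:I3}.

The tangent inequality at $\log p$, followed by the inequality of arithmetic and
geometric means, gives
\[
\frac1{\hat P_i}\le\prod_j\hat p_j^{-S_{ij}(p)}\le\sum_j\frac{S_{ij}(p)}{\hat p_j}.
\]
Multiply by $p_iQ_i$ and sum. By \eqref{eq:clearing},
$\sum_ip_iQ_i/\hat P_i\le\sum_jp_jQ_j/\hat p_j$. Since
$p_iQ_i=p_i^*Q_i^*\hat p_i\hat Q_i$, this is \eqref{eq:I2}.
\end{proof}

Inequality \eqref{eq:I2} is the revealed-preference inequality behind the first
welfare theorem. Below we write $\psi(t):=t-1-\log t\ge0$. On compact subsets of
$(0,\infty)$ we have $\psi(t)\ge c(\log t)^2$.

\begin{proof}[Proof of Proposition~\ref{pr:short}]
The positive stochastic matrix $S(p)$ has a unique stationary distribution
$s(p)$, which is positive and smooth in $p$. Thus \eqref{eq:clearing} holds if
and only if $Q$ is proportional to $s(p)/p$. It suffices to show that
\[
F\colon V\to V,\qquad F(\log p)=\log s(p)-\log p,
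\]
is a diffeomorphism. Fix any market-clearing pair $(p^*,Q^*)$, and scale $Q$ so
that $\E[\hat Q]=1$.

By \eqref{eq:I2}, $\hat\rho_i\le1/(s_i^*\hat Q_i)$. A bound on $\osc\log\hat Q$
therefore bounds $\hat\rho$ from above, and by \eqref{eq:I3} it bounds
$\osc\log\hat p$. Hence $F$ is proper.

By \eqref{eq:I2} and then \eqref{eq:I1},
\[
\E[\hat Q\,\psi(\hat\rho)]\le-\E[\hat Q\log\hat\rho]\le\E[(1-\hat Q)\log\hat\rho].
\]
For $p$ near $p^*$, the left side is at least $c\|\log\hat\rho\|_\infty^2$ and the
right side is at most $C\|\log\hat\rho\|_\infty\osc\log\hat Q$. With
\eqref{eq:I3}, this gives $\osc\log\hat p\le C\osc\log\hat Q$. The derivative of
$F$ at the arbitrary point $\log p^*$ is therefore invertible, and Hadamard's
theorem applies.

Relative prices depend only on relative supplies, so $\rho$ is homogeneous of
degree zero in $L$ and $W$ is homogeneous of degree $\gamma$. In the gravity
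model $F$ is analytic, and hence so is its inverse.
\end{proof}

\subsection{Proofs for Section~\ref{sec:congestion}}\label{app:congestion}

Let $\gamma\le0$, and let $L^*\in\Delta$ be any reference point, not necessarily a
spatial equilibrium. Put
\[
m:=\exp\E[\log\hat L],\qquad y:=\log(\hat L/m),\qquad\Psi(t):=\log\E[e^{ty}].
\]
Then $\E[y]=0$, $\Psi$ is convex with $\Psi(0)=0$, and $H=\Psi(a)/a$.

Since $\Psi(a)\ge a\max_iy_i+\log\min_is_i^*$ and $\E[y]=0$, the sublevel sets of
$H$ in $\Delta$ are compact. Since $\Psi(a)=\log(1+\E[e^{ay}-1-ay])$, on each
compact subset of $\Delta$ we have
\begin{equation}\label{eq:Hquad}
c(\osc\log\hat L)^2\le H(L)\le C(\osc\log\hat L)^2.
\end{equation}
As a function of $\log L\in\R^N$, $H$ is convex and unchanged by adding a
constant to all coordinates. Its gradient is $\pi-s^*$, where
$\pi_i:=s_i^*\hat L_i^a/\E[\hat L^a]$. Define
\[
\D(L):=\sum_i(s_i^*-\pi_i)\,u(\hat W_i).
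\]

\begin{lemma}\label{lem:diss}
On each compact subset of $\Delta$ there is $c>0$ with $\D\ge cH$. In particular
$\D\ge0$ on $\Delta$. If $\eps=0$, then $\D\ge-\gamma H$ on $\Delta$.
\end{lemma}

\begin{proof}
Recall that $\hat W=\hat L^\gamma\hat\rho$ and $\hat Q=\hat L^{1+\alpha}$.

\emph{Case 1: $\gamma<0$ and $\eps=0$.} Here $a=1+\alpha$, so $\pi$ is
proportional to $s^*\hat Q$. Jensen's inequality and \eqref{eq:I2} give
$\sum_i\pi_i\log\hat\rho_i\le0$. Together with \eqref{eq:I1}, this yields
\[
\D\ge-\gamma\sum_i\pi_iy_i=-\gamma\Psi'(a)\ge-\gamma\Psi(a)/a=-\gamma H.
\]

\emph{Case 2: $\gamma<0$ and $0<\eps\le1$.} Jensen's inequality and
\eqref{eq:I1} give $\E[\hat W^\eps]\ge m^{\eps\gamma}$. By the choice of $a$, we
have $\hat L^a\hat W^\eps=\hat Q\hat\rho^\eps$. Moreover
$\E[\hat Q\hat\rho^\eps]\le\E[\hat Q]$, by $t^\eps\le1+\eps(t-1)$ and
\eqref{eq:I2}. Therefore
\[
\sum_i\pi_i\hat W_i^\eps\le\frac{\E[\hat L^{1+\alpha}]}{\E[\hat L^a]}
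=m^{\eps\gamma}e^{\Psi(1+\alpha)-\Psi(a)}\le m^{\eps\gamma}e^{\eps\gamma H}.
\]
The last step uses $\Psi(1+\alpha)\le(1+\alpha)\Psi(a)/a$, which holds because
$0<1+\alpha\le a$. Thus $\D\ge m^{\eps\gamma}(1-e^{\eps\gamma H})/\eps$, and this is
at least $cH$ on compact sets.

\emph{Case 3: $\gamma=0$.} Now $\hat W=\hat\rho$ and $\pi=s^*q$, where
$q:=\hat Q/\E[\hat Q]$ has $\min_iq_i\le1$. Using \eqref{eq:I1} and
\eqref{eq:I2}, and then $\log t\le u(t)\le t-1$, we get
\[
\D\ge\E\big[u(\hat\rho)-\log\hat\rho\big]+\E\big[q\,(\hat\rho-1-u(\hat\rho))\big]
\ge(\min_iq_i)\,\E[\psi(\hat\rho)].
\]
On a compact set, \eqref{eq:I3} bounds this below by $c(\osc\log\hat p)^2$. Since
$F$ is Lipschitz on bounded sets,
$(1+\alpha)\osc\log\hat L=\osc\log\hat Q\le C\osc\log\hat p$. The upper bound in
\eqref{eq:Hquad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:myopic}]
\emph{Step 1: existence and uniqueness.} By homogeneity, $\log L\mapsto\log W$
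defines a smooth map $V\to V$. We show that it is a diffeomorphism. Fix any
reference point $L^*$.

Let $i$ maximize $\hat L_i$. By \eqref{eq:I2},
$s_i^*\hat Q_i\hat\rho_i\le\E[\hat Q]\le\hat Q_i$, so $\hat\rho_i\le1/s_i^*$. Since
$\gamma\le0$, for every $j$,
\[
\frac{\hat\rho_j}{\hat\rho_i}
=\frac{\hat W_j}{\hat W_i}\Big(\frac{\hat L_j}{\hat L_i}\Big)^{-\gamma}
\le e^{\osc\log\hat W}.
\]
By \eqref{eq:I3}, a bound on $\osc\log\hat W$ thus bounds $\osc\log\hat p$, and
through $F$ it bounds $\osc\log\hat L$. The map is proper.

Near $L^*$, \eqref{eq:Hquad} and Lemma~\ref{lem:diss} with $\eps=0$ give
\[
c(\osc\log\hat L)^2\le\sum_i(s_i^*-\pi_i)\log\hat W_i
\le C(\osc\log\hat L)(\osc\log\hat W).
\]
So the derivative at $L^*$ is invertible. By Hadamard's theorem, exactly one
$L\in\Delta$ makes $\log W$ a constant vector.

\emph{Step 2: convergence.} From now on $L^*$ is this equilibrium and $\bar W$ is
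its common welfare level. Since $u(W_i)=\bar W^\eps u(\hat W_i)+u(\bar W)$,
\begin{equation}\label{eq:key}
\sum_i(\pi_i-s_i^*)\,u(W_i(L))=-\bar W^\eps\D(L).
\end{equation}
Along \eqref{eq:replicator} we therefore have $\dot H=-\bar W^\eps\D/\chi\le0$.
The solution stays in a compact sublevel set and is global. There
Lemma~\ref{lem:diss} gives $\dot H\le-cH$, and \eqref{eq:exp} follows from
\eqref{eq:Hquad}. If $\eps=0$, the lemma also gives $\dot H\le\gamma H/\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:foresight}]
\emph{Step 1: monotonicity.} Take a perfect-foresight path and let
$h(t):=H(L(t))$. Then $\dot h=(\pi-s^*)\cdot v/\chi$ and $\dot v=rv-u(W)$. Let
$\nabla^2H$ be the Hessian with respect to $\log L$, which is positive
semidefinite and annihilates $\mathbf 1$. By \eqref{eq:key},
\begin{equation}\label{eq:second}
\ddot h=\frac{v\cdot\nabla^2H\,v}{\chi^2}+r\dot h+\frac{\bar W^\eps}{\chi}\D
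\ge r\dot h+\frac{\bar W^\eps}{\chi}\D\ge r\dot h.
\end{equation}
Thus $e^{-rt}\dot h$ is nondecreasing. It tends to zero, because $\pi-s^*$ is
bounded and $e^{-rt}v(t)$ is the tail of a convergent integral. Hence
$\dot h\le0$.

\emph{Step 2: the rate.} The path stays in the compact set $\{H\le h(0)\}$, so
$v$ and $\dot h$ are bounded. By \eqref{eq:second} and Lemma~\ref{lem:diss},
$\ddot h\ge r\dot h+ch$ for some $c>0$. Let $\lambda_-<0<\lambda_+$ be the roots of
$\lambda^2-r\lambda-c$. The bounded function $f:=\dot h-\lambda_-h$ satisfies
$\dot f\ge\lambda_+f$, so $f\le0$. Therefore $h(t)\le e^{\lambda_-t}h(0)$, and
\eqref{eq:exp} follows. If $\eps=0$ and $\gamma<0$, we may take $c=-\gamma/\chi$,
which gives the stated exponent. If $\gamma=0$, that exponent is zero and Step~1
suffices.

\emph{Step 3: existence.} Choose a continuous $\zeta\colon\Delta\to[0,1]$ with
compact support, equal to one on $\{H\le H(L(0))\}$. The truncated payoffs
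$U_i:=\zeta\,u(W_i)$ satisfy $|U_i|\le M$ for some $M$. Write
$L[x]:=e^x/\sum_je^{x_j}$. Let $\mathcal X$ be the set of maps
$x\colon[0,\infty)\to\R^N$ with $x(0)=\log L(0)$ whose coordinates are
$M/(r\chi)$-Lipschitz. This set is convex, and it is compact for locally uniform
convergence. The operator
\[
(Tx)(t):=\log L(0)+\frac1\chi\int_0^t\int_{t'}^\infty
e^{-r(t''-t')}\,U\big(L[x(t'')]\big)\,dt''\,dt'
\]
maps $\mathcal X$ into itself and is continuous by dominated convergence. By the
Schauder--Tychonoff theorem it has a fixed point $x$. The path $L[x(\cdot)]$
solves \eqref{eq:foresight} with $U$ in place of $u(W)$. Step~1 applies to it with
$\zeta\D\ge0$ in place of $\D$, so $H$ is nonincreasing along it. Hence $\zeta=1$
along the path, which is therefore a perfect-foresight path.
\end{proof}

\subsection{Proofs for quasi-symmetric trade costs}\label{app:potential}

\begin{proof}[Proof of Theorem~\ref{th:potential}]
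Put $k_{ij}:=d_iK_{ij}=k_{ji}$ and $\xi:=p^{-\theta}$. Then
$(k\xi)_i=d_iP_i^{-\theta}$ and $S_{ij}=k_{ij}\xi_j/(k\xi)_i$. The expression
$\xi_i(k\xi)_iS_{ij}=\xi_ik_{ij}\xi_j$ is symmetric in $i$ and $j$. So $S$ is
reversible, and its stationary distribution is
\begin{equation}\label{eq:shares}
s_i=\frac{\xi_i(k\xi)_i}{\xi\cdot k\xi}.
\end{equation}
The index $\Omega(p):=(\xi\cdot k\xi)^{-1/(2\theta)}$ is homogeneous of degree one.
By symmetry of $k$, $d\log\Omega=\sum_is_i\,d\log p_i$.

Evaluate $G:=\sum_ip_iQ_i/\Omega(p)$ at the short-run equilibrium, where $s$ is
also the vector of income shares. The price terms cancel on differentiation, so
\begin{equation}\label{eq:envelope}
d\log G=\sum_is_i\,d\log Q_i=(1+\alpha)\sum_is_i\,d\log L_i.
\end{equation}

Normalize $\Omega(p)=1$. Then \eqref{eq:shares} reads
$s_i=d_ip_i^{-2\theta}\rho_i^\theta$, and $p_i=s_iG/Q_i$. Eliminating $p_i$ gives
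\[
s_i^{2\theta+1}=G^{-2\theta}d_i\,(Q_i^2\rho_i)^\theta.
\]
By \eqref{eq:welfare}, $Q_i^2\rho_i=(A_i/B_i)L_i^{2+\alpha-\beta}W_i$. Hence
\[
s_i=G^{-2n}z_iW_i^n,\qquad G^{2n}=\sum_iz_iW_i^n.
\]
The first term of \eqref{eq:Phi} is thus $(\log G)/(1+\alpha)$. By
\eqref{eq:envelope}, its derivative in $\log L_i$ is
$s_i=z_iW_i^n/\sum_jz_jW_j^n$. The subtracted term has derivative
$z_i/\sum_jz_j$. This proves \eqref{eq:gradPhi}. These derivatives sum to zero,
which gives homogeneity, and they all vanish exactly when the $W_i$ are equal.
Analyticity follows from Proposition~\ref{pr:short}.
\end{proof}

The next proof uses the gradient inequality of \citet{loj1965}: if $\Phi$ is
analytic near $x^*$, there are an open ball $\mathcal U$ centred at $x^*$, an
exponent $\vartheta\in(0,1)$ and $C>0$ such that
\begin{equation}\label{eq:loj}
|\Phi(x)-\Phi(x^*)|^\vartheta\le C|\nabla\Phi(x)|\qquad(x\in\mathcal U).
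\end{equation}
The passage from this inequality and an angle condition to convergence and
stability follows \citet{ama2005} and \citet{ak2006}.

\begin{proof}[Proof of Theorem~\ref{th:symmetric}]
\emph{Step 1: no location empties.} Let $R:=\max K_{ij}/\min K_{ij}$. By
\eqref{eq:gravity}, all ratios $(P_i/P_j)^\theta$ lie in $[1/R,R]$. Market
clearing reads $p_i^\sigma Q_i=\sum_hK_{hi}P_h^\theta p_hQ_h$, so all ratios
$p_i^\sigma Q_i/(p_j^\sigma Q_j)$ lie in the same interval. Since
$\gamma-(1+\alpha)/\sigma=-\gamma_1/\sigma$, \eqref{eq:welfare} gives
\[
\frac{W_i}{W_j}\ge c\Big(\frac{L_i}{L_j}\Big)^{-\gamma_1/\sigma}
\qquad\text{on all of }\Delta.
\]
Hence there is $\delta_0\in(0,1)$ such that $L_i/L_j\le\delta_0$ implies
$W_i>W_j$, and so $g_i\ge g_j$. A ratio $L_i/L_j$ therefore cannot fall while it
is at most $\delta_0$. For $0<\delta\le\delta_0$, the compact set
\[
\Delta_\delta:=\{L\in\Delta:L_i/L_j\ge\delta\text{ for all }i,j\}
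\]
is forward invariant and contains all spatial equilibria. In particular, all
solutions are global.

\emph{Step 2: the angle condition.} Use the coordinate $x=\log L\in V$, and let
$\bar z_i:=z_i/\sum_jz_j$ and $M:=\sum_i\bar z_iW_i^n$. By \eqref{eq:gradPhi},
$(\nabla\Phi)_i=\bar z_i(W_i^n-M)/M$. Consequently
\[
|\nabla\Phi|\le\frac{\osc W^n}{M},\qquad|\dot x|\le\sqrt N\osc g,
\]
and
\[
\dot\Phi=\frac1M\sum_{i<j}\bar z_i\bar z_j(W_i^n-W_j^n)(g_i-g_j).
\]
Each term of the sum is nonnegative by \eqref{eq:monotone}. Among the locations
with the highest $W$, choose one with the highest $g$. By \eqref{eq:monotone} it
maximizes $g$ over all locations. Likewise, some location minimizes both $W$ and
$g$. Keeping only this pair, we obtain on $\Delta_\delta$
\begin{equation}\label{eq:angle}
\dot\Phi\ge\frac{(\min_i\bar z_i)^2}{M}(\osc W^n)(\osc g)\ge c\,|\nabla\Phi|\,|\dot x|.
\end{equation}
Away from equilibria $g\ne0$ and $\sum_iL_ig_i=0$, so both oscillations are
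positive and $\dot\Phi>0$.

\emph{Step 3: a length bound.} Fix $x^*\in V$, put $\Phi^*:=\Phi(x^*)$, and take
$\mathcal U$ as in \eqref{eq:loj}. Suppose that a nonconstant solution satisfies
$x\in\mathcal U$ and $\Phi(x)\le\Phi^*$ on $[t_0,t_1)$. Then $\Phi(x)<\Phi^*$
there, because $\Phi$ is strictly increasing. By \eqref{eq:loj} and
\eqref{eq:angle}, $-\frac{d}{dt}(\Phi^*-\Phi)^{1-\vartheta}\ge c|\dot x|$. So
\begin{equation}\label{eq:length}
\int_{t_0}^{t_1}|\dot x|\,dt\le C\big(\Phi^*-\Phi(x(t_0))\big)^{1-\vartheta}.
\end{equation}

\emph{Step 4: proof of (i).} By Step~1, a solution has an accumulation point
$x^*$ as $t\to\infty$, and $\Phi(x(t))$ increases to $\Phi^*$. Choose $t_0$ so that
$|x(t_0)-x^*|$ plus the right side of \eqref{eq:length} is less than the radius
of $\mathcal U$. The solution cannot leave $\mathcal U$ after $t_0$, so
\eqref{eq:length} holds with $t_1=\infty$. The solution has finite length and
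converges to $x^*$. The limit is a rest point, hence a spatial equilibrium.

\emph{Step 5: proof of (ii).} Let $x^*$ be an equilibrium. By \eqref{eq:loj},
every equilibrium in $\mathcal U$ has potential $\Phi^*$.

If $x^*$ is not a local maximizer, there are initial points arbitrarily close to
it with $\Phi>\Phi^*$. Their solutions converge to equilibria with $\Phi>\Phi^*$,
which lie outside $\mathcal U$. So $x^*$ is unstable.

If $x^*$ is a local maximizer, shrink $\mathcal U$ so that $\Phi\le\Phi^*$ on it.
By \eqref{eq:length} with $t_0=0$, solutions starting near $x^*$ remain in
$\mathcal U$, and their length tends to zero as $x(0)\to x^*$. So $x^*$ is
Lyapunov stable. If the maximum is strict, $x^*$ is an isolated equilibrium, and
(i) gives asymptotic stability. If it is not strict, other local maximizers
accumulate at $x^*$. They are rest points, so $x^*$ is not asymptotically stable.

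\emph{Step 6: proof of (iii).} The set of equilibria is nonempty by (i) and
compact by Step~1. Let $L^\circ$ maximize $\Phi$ on it. The solution starting at
any $L\in\Delta$ converges to an equilibrium $L^\infty$, so
$\Phi(L)\le\Phi(L^\infty)\le\Phi(L^\circ)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
By reversibility, $S$ is self-adjoint for
$\langle x,y\rangle_s:=\sum_is_ix_iy_i$. Since $S$ is positive, its eigenvalues on
the orthogonal complement of $\mathbf 1$ lie in $(-1,1)$.

By \eqref{eq:shares}, $Q_i$ is proportional to $d_ip_i^{-\sigma}P_i^{-\theta}$. So
$d\log Q=-(\sigma I+\theta S)\,d\log p$ up to a multiple of $\mathbf 1$. Also
$d\log\rho=(I-S)\,d\log p$. Hence
\[
J:=\frac{\partial\log W}{\partial\log L}
=\gamma I-(1+\alpha)(I-S)(\sigma I+\theta S)^{-1}.
\]
On an eigenvector of $S$ with eigenvalue $\lambda$, $J$ acts as multiplication by
\begin{equation}\label{eq:Jreal}
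\frac{\gamma_2\lambda-\gamma_1}{\sigma+\theta\lambda}.
\end{equation}
The denominator is positive, and $\gamma_2>0$ because $\gamma>0$.

At an equilibrium $\bar z=s$. Differentiating \eqref{eq:gradPhi} there shows that
the Hessian of $\Phi$ is $n\langle x,Jx\rangle_s$ on vectors with
$\langle x,\mathbf 1\rangle_s=0$, and these vectors represent all of $V$. The
Hessian is negative definite if $\lambda_{(2)}<\gamma_1/\gamma_2$, and it has a
positive direction if $\lambda_{(2)}>\gamma_1/\gamma_2$. Apply
Theorem~\ref{th:symmetric}(ii).
\end{proof}

\subsection{Proof of the existence of cycles}\label{app:cycles}

We use two standard results. The first is the centre manifold theorem with
parameters and symmetry \citep[Chapter~2]{hi2011}. Suppose that the eigenvalues
at a rest point of a smooth family of vector fields have zero or negative real
part. Then, for nearby parameters, there is a locally invariant, locally
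attracting manifold of any prescribed finite smoothness, which is a graph over
the centre eigenspace. It contains all nearby rest points, and the reduced
equation inherits the linear isometric symmetries of the family.

The second is the Hopf theorem \citep[Chapters~3 and~5]{kuznetsov2004}. Suppose
that the reduced equation is
\begin{equation}\label{eq:normal}
\dot w=\mu w+\ell\,w|w|^2+O(|w|^4),\qquad w\in\mathbb C,
\end{equation}
and that $\re\mu$ crosses zero transversally at a parameter value where
$\im\mu\ne0$ and $\re\ell<0$. Then, for nearby parameters with $\re\mu>0$, the
full system has a nonconstant, orbitally asymptotically stable periodic orbit.

\begin{proof}[Proof of Theorem~\ref{th:cycle}]
Put $b:=\gamma_1/\gamma_2$. The hypotheses give $0<b<1$. We find a double zero
eigenvalue on the symmetric racetrack, determine the sign of $\re\ell$ from the
equilibria that bifurcate there, and then perturb $\nu$.

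\emph{Step 1: linearization.} By rotational symmetry, the uniform distribution is
a spatial equilibrium for all $(\varphi,\nu)$, with equal prices and incomes.
There $S=K/Z$, where $Z$ is the common row sum of $K$. Differentiating
\eqref{eq:clearing}, with $d\log S_{ij}=-\theta(d\log p_j-d\log P_i)$, gives
\[
(I-S^{\top})\,d\log Q=-\big[I-S^{\top}+\theta(I-S^{\top}S)\big]\,d\log p.
\]
Let $\omega:=e^{2\pi\mathrm i/5}$. The vector $(\omega^{kj})_j$ is an eigenvector of
$S$ with eigenvalue
\[
\lambda_k=\frac1Z\sum_{m=-2}^2\varphi^{|m|}e^{\nu m}\omega^{km},
\]
and of $S^\top$ with eigenvalue $\bar\lambda_k$. For $k=\pm1,\pm2$ we have
$|\lambda_k|<1$. The linearization of \eqref{eq:replicator} on $V$ is therefore
diagonal in these vectors, with eigenvalues
\begin{equation}\label{eq:mu}
\mu_k=\frac{\bar W^\eps}{\chi}\left(\gamma-
\frac{(1+\alpha)\,|1-\lambda_k|^2}{1-\bar\lambda_k+\theta(1-|\lambda_k|^2)}\right),
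\end{equation}
where $\bar W$ is the common welfare level. For real $\lambda_k$ the bracket equals
\eqref{eq:Jreal} at $\lambda=\lambda_k$, so $\mu_k$ is a positive multiple of
$\lambda_k-b$. For $\nu\ne0$,
\[
\im\lambda_1=\frac2Z\Big(\varphi\sinh\nu\,\sin\frac{2\pi}5
+\varphi^2\sinh2\nu\,\sin\frac{4\pi}5\Big)\ne0,
\]
and so $\im\mu_1\ne0$.

\emph{Step 2: the critical symmetric geography.} Let $\nu=0$ and
$\kappa:=(1+\sqrt5)/2$. Then $Z=1+2\varphi+2\varphi^2$ and
\[
\lambda_1=\frac{(1-\varphi)(1+\kappa\varphi)}{Z},\qquad
1-\lambda_1=\frac{\sqrt5\,\varphi\,(\kappa^{-1}+\kappa\varphi)}{Z},
\]
\[
\lambda_1-\lambda_2=\frac{\sqrt5\,\varphi(1-\varphi)}{Z}>0,\qquad
Z^2\,\partial_\varphi\lambda_1=\kappa-3-(2\kappa+4)\varphi-(4\kappa-2)\varphi^2<0.
\]
Thus $\lambda_1$ decreases from $1$ to $0$ on $(0,1)$. Define $\varphi_0$ by
$\lambda_1(\varphi_0)=b$. The same formulas give
\begin{equation}\label{eq:ratio}
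\frac{\lambda_1(1-\lambda_1)}{\lambda_1-\lambda_2}
=\frac{\kappa^{-1}+\kappa^2\varphi+\kappa^2\varphi^2}{1+2\varphi+2\varphi^2}
\le\frac{\kappa^2}2<2.
\end{equation}

At $(\varphi_0,0)$ we have $\mu_{\pm1}=0$, $\mu_{\pm2}<0$ and
$\partial_\varphi\mu_1<0$. For nearby $(\varphi,\nu)$ there is a two-dimensional
centre manifold, with coordinate $w:=\frac15\sum_j\omega^{-j}\log L_j$. The reduced
equation commutes with $w\mapsto\omega w$. Its Taylor expansion can therefore
contain $w^j\bar w^{j'}$ only if $j-j'\equiv1\pmod5$. Up to degree three this
leaves $w$ and $w|w|^2$. So the reduced equation has the form \eqref{eq:normal},
with $\mu=\mu_1$, with $\ell$ continuous in $(\varphi,\nu)$, and with a remainder
that is locally uniform in these parameters.

\emph{Step 3: the sign of $\re\ell$.} Keep $\nu=0$, and let $\xi:=p^{-\theta}$. By
\eqref{eq:shares}, markets clear if and only if
$L^{1+\alpha}\propto\xi^{\sigma/\theta}K\xi$. Since $\rho^\theta=K\xi/\xi$, we then
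have
\[
W^{\theta(1+\alpha)}\propto\xi^{-\gamma_1}(K\xi)^{\gamma_2}.
\]
Hence every positive solution of
\begin{equation}\label{eq:hammerstein}
Z^{-1}K\xi=\xi^b
\end{equation}
gives a spatial equilibrium, with
$\log L=\frac{\sigma/\theta+b}{1+\alpha}\log\xi$ in $V$.

Let $e_k(j):=\cos(2\pi kj/5)$. The vectors $\mathbf 1,e_1,e_2$ form a basis of the
even functions on $\mathbb Z/5\mathbb Z$, and
\[
e_1^2=\tfrac12(\mathbf 1+e_2),\qquad e_1e_2=\tfrac12(e_1+e_2),\qquad
e_1^3=\tfrac14(3e_1+e_2).
\]
Substitute $\xi=\mathbf 1+\delta e_1+\delta^2(h_0\mathbf 1+h_2e_2)$ in
\eqref{eq:hammerstein}. Divide the $\mathbf 1$- and $e_2$-components by $\delta^2$
and the $e_1$-component by $\delta$. This gives the system
\begin{align*}
(1-b)h_0&=\tfrac14b(b-1)+O(\delta),\\
(\lambda_2-b)h_2&=\tfrac14b(b-1)+O(\delta),\\
\lambda_1-b&=\delta^2\,b(b-1)\Big(h_0+\frac{h_2}2+\frac{b-2}8\Big)+O(\delta^3),
\end{align*}
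which is analytic in $(\delta,h_0,h_2,\varphi)$. At $\delta=0$ it is solved by
\[
\varphi=\varphi_0,\qquad h_0=-\frac b4,\qquad
h_2=\frac{b(1-b)}{4(b-\lambda_2(\varphi_0))}.
\]
Its Jacobian in $(h_0,h_2,\varphi)$ is triangular there, with nonzero diagonal
entries $1-b$, $\lambda_2-b$ and $\partial_\varphi\lambda_1$. The implicit function
theorem gives a branch of solutions for small $\delta$, along which
\[
\lambda_1-b=\frac{b(1-b)}8\Big(2+b-\frac{b(1-b)}{b-\lambda_2(\varphi_0)}\Big)\delta^2
+O(\delta^3).
\]
By \eqref{eq:ratio}, the coefficient of $\delta^2$ is positive.

Along the branch, therefore, $\mu_1=c_1\delta^2+O(\delta^3)$ and
$w=c_2\delta+O(\delta^2)$, with $c_1,c_2>0$. These equilibria lie on the centre
manifold, so \eqref{eq:normal} gives $0=\mu_1+\ell|w|^2+O(|w|^3)$. Dividing by
$\delta^2$ and letting $\delta\to0$ yields
\[
\ell(\varphi_0,0)=-c_1/c_2^2<0.
\]

\emph{Step 4: breaking the symmetry.} At $(\varphi_0,0)$ we have
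$\partial_\varphi\re\mu_1<0$. So for small $\nu$ there is $\varphi(\nu)$, tending to
$\varphi_0$ as $\nu\to0$, at which $\re\mu_1=0$. Fix a small $\nu\ne0$. At
$(\varphi(\nu),\nu)$, continuity gives $\partial_\varphi\re\mu_1<0$, $\re\ell<0$ and
$\re\mu_{\pm2}<0$, while Step~1 gives $\im\mu_1\ne0$. The Hopf theorem provides the
required orbit for $\varphi$ slightly below $\varphi(\nu)$.
\end{proof}

\section{Extension: Many sectors and input--output linkages}\label{app:sectors}

Consider the production structure of \citet{cp2015}, with balanced trade and no
tariffs. There are finitely many sectors, indexed by $k$ and $h$. Labour moves
freely across sectors within a location, and spillovers depend on total local
population as in \eqref{eq:welfare}. Unit costs and price indices satisfy
\begin{gather*}
c_i^k=p_i^{\eta_i^k}\prod_h(P_i^h)^{\eta_i^{kh}},\qquad
P_i^k=\Big(\sum_jK_{ij}^k\,(c_j^k)^{-\theta_k}\Big)^{-1/\theta_k},\\
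P_i=\prod_k(P_i^k)^{e_i^k}.
\end{gather*}
Here $\theta_k$, $K_{ij}^k$ and $\eta_i^k$ are positive, $\eta_i^{kh}$ and $e_i^k$ are
nonnegative, and $\eta_i^k+\sum_h\eta_i^{kh}=\sum_ke_i^k=1$.

\begin{proposition}[Global stability with production networks]
These equations define price indices $P_i(p)$ that satisfy
Assumption~\ref{ass:S}, and labour market clearing is \eqref{eq:clearing}. Hence
Theorems~\ref{th:myopic} and~\ref{th:foresight} apply when $\alpha+\beta\le0$.
\end{proposition}

\begin{proof}
With $x:=\log p$ and $X:=(\log P_i^k)_{i,k}$, the first two equations take the form
$X=T(x,X)$. The map $T$ is smooth, nondecreasing and jointly concave, and adding
a constant to all its arguments adds that constant to its values. It is a
contraction in $X$ for the supremum norm, with modulus
$\max_{i,k}(1-\eta_i^k)<1$.

The unique fixed point $X(x)$ is the limit of the iterates
$X^{m+1}(x)=T(x,X^m(x))$ with $X^0=0$. Each iterate is concave in $x$, and so is
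the limit. Uniqueness gives homogeneity of degree one in $p$. The implicit
function theorem gives smoothness and
\[
\frac{\partial X}{\partial x}=\sum_{m\ge0}(T_X)^m\,T_x.
\]
The entries of $T_X$ are the direct shares of intermediate inputs in spending on
each sectoral bundle. The entries of $T_x$ are the direct shares of each
location's labour, and they are strictly positive. The series therefore has
positive entries, and it sums direct and indirect payments to labour.

Since $\log P_i=\sum_ke_i^kX_i^k$, Assumption~\ref{ass:S} holds. Moreover, $S_{ij}$
is the total payment to labour in $j$ per unit of final spending in $i$, which
gives \eqref{eq:clearing}.
\end{proof}

\end{document}
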